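\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title[Periodic knots and hyperbolic volume]{Periodic knots, finite type invariants\\ and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kalfagianni's theorem that hyperbolic knots with trivial Alexander polynomial, and trivial finite type invariants up to a given order, can have arbitrarily large volume and genus. The knots are written down from an iterated commutator and have a rotational symmetry of order $p$. The commutator makes the invariants vanish and yields hyperbolicity. The symmetry makes the volume and the genus grow at least linearly in $p$.
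\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$, write $\Delta_K(t)$ for its Alexander polynomial and, when $K$ is hyperbolic, $\vol(S^3\setminus K)$ for its volume. If $K$ is hyperbolic and alternating, then $\Delta_K$ determines the genus and gives an upper bound for the volume; see \cite[\S1]{kal}. For general hyperbolic knots, the volume conjecture \cite{kas,mm} predicts that the finite type invariants, taken all together, determine the volume. Kalfagianni showed that the Alexander polynomial and the invariants of bounded order control neither the volume nor the genus. Throughout, finite type invariants are normalized to be zero on the unknot.

\begin{theo}[{\cite[Theorem 1.2]{kal}}]\label{theo:main}
For each $n\in\mathbf N$ there is a hyperbolic knot $K$ with the following properties.
\begin{enumerate}
\item[(a)] $\Delta_K(t)=1$.
\item[(b)] Every finite type invariant of order $<2n-1$ vanishes on $K$.
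\item[(c)] $\vol(S^3\setminus K)>n$.
\item[(d)] $\genus(K)>n/6$.
\end{enumerate}
\end{theo}

The proof in \cite{kal} rests on the theory of knots that are $n$-adjacent to the unknot \cite{ak,kl,hl}, and on an analysis of the spheres, tori and annuli in an associated link complement. Later, Silver and Whitten \cite{sw}, Stoimenow \cite{sto}, Friedl \cite{fr} (using work of Kawauchi) and Myers \cite{my} realized arbitrary Alexander polynomials, and finer abelian invariants, by hyperbolic knots of large volume. These realization theorems do not include (b). Ito \cite{ito} obtained hyperbolic knots of large genus from normal subgroups of braid groups, but his theorem does not bound the volume.

We prove Theorem \ref{theo:main} by means of one explicit family. A knot has \emph{period} $p$ if it is preserved by a rotation of $S^3$ of order $p$ whose axis it does not meet.

\begin{theo}\label{theo:family}
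Fix $m\geq3$. There are a constant $V>0$ and knots $K_p$ of period $p$, for $p\geq2$, with the following properties.
\begin{enumerate}
\item[(a)] $\Delta_{K_p}(t)=1$.
\item[(b)] Every finite type invariant of order $<m$ vanishes on $K_p$.
\item[(c)] $K_p$ is hyperbolic for all large $p$, and $\vol(S^3\setminus K_p)/p\to V$.
\item[(d)] $\genus(K_p)\geq(p-1)/2$ for all large $p$.
\end{enumerate}
\end{theo}

The knot $K_p$ comes from a Brunnian link with a symmetry of order $p$, by twisting one component once along each of the others. The quotient of $S^3\setminus K_p$ by the symmetry is a Dehn filling of a mapping torus that does not depend on $p$. Apart from textbook topology, we use only general theorems of Kra, Thurston and Edmonds, none of which concerns the invariants in (a) and (b).

Several of the ideas are borrowed. Twisting along unknotted circles and then applying hyperbolic Dehn filling is the plan of \cite{kal}. That twisting a Brunnian link kills the invariants of low order was observed by Stanford \cite{sta}, and the alternating sum in Lemma \ref{lem:finite} is the usual argument for $n$-trivial knots \cite{oh}. Lemma \ref{lem:alex} uses the classical surgery computation of the Alexander module \cite[Chapter 7]{ro}. That Brunnian mapping classes are pseudo-Anosov is due to Whittlesey \cite{wh}, and Section \ref{sub:hyp} is a version of this for loops. Branched covers along an unknotted component of a hyperbolic link are a familiar source of hyperbolic knots; see for instance \cite{rr}. Our contribution is to combine these so that the symmetry supplies both (c) and (d).

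Section 2 defines the knots and proves (a) and (b). Section 3 proves (c) and (d).

\section{Preliminaries}

We first state the results that we quote. A simple closed curve on a punctured sphere $S$ is \emph{essential} if it has at least two punctures on each side. A loop $\gamma$ \emph{fills} $S$ if every loop freely homotopic to $\gamma$ meets every essential simple closed curve.

\begin{theo}\label{theo:push}
Let $S$ be a sphere with at least four punctures.
\begin{enumerate}
\item[(i)] {\rm(Kra \cite{kra}; see \cite[Theorem 14.6]{fm})} If $\gamma$ fills $S$, then pushing the point $\gamma(0)$ around $\gamma$ gives a pseudo-Anosov mapping class of $S\setminus\{\gamma(0)\}$.
\item[(ii)] {\rm(Thurston \cite{th2,ot})} The mapping torus of a pseudo-Anosov map of an orientable surface of finite type has a complete hyperbolic metric of finite volume.
\end{enumerate}
\end{theo}

Let $T$ be a cusp torus of a $3$-manifold, $s\in H_1(T)$ a primitive class and $d\geq1$. \emph{Filling along $ds$} means attaching a solid torus with meridian $s$ whose core is an orbifold locus of order $d$. For $d=1$ this is ordinary Dehn filling.

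\begin{theo}[Thurston \cite{th}; see \cite{bp,dm,nz}]\label{theo:fill}
Let $M$ be an orientable complete hyperbolic $3$-manifold of finite volume, and fix some of its cusps. Let $O_p$ be a sequence of orbifolds obtained by filling these cusps, such that on each of them the filling class eventually leaves every finite subset of $H_1(T)$. Then $O_p$ has a complete hyperbolic metric of finite volume for all large $p$, and $\vol(O_p)\to\vol(M)$.
\end{theo}

\begin{theo}[Edmonds \cite{ed}]\label{theo:edmonds}
A non-trivial knot of genus $g$ and period $p$ satisfies $p\leq 2g+1$.
\end{theo}

We now construct the knots. Let $A$ be the $z$-axis together with $\infty$ in $S^3=\mathbf R^3\cup\{\infty\}$. Cylindrical coordinates give
$$S^3\setminus A=H\times S^1,\qquad H=\{(r,z):r>0\},\qquad S^1=\mathbf R/\mathbf Z .$$
Fix $m\geq3$. For $0\leq i\leq m$ put $a_i=(1,i)\in H$ and $C_i=\{a_i\}\times S^1$. The round circles $C_i$ bound disjoint horizontal discs $D_i$.

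The surface $P=H\setminus\{a_1,\dots,a_m\}$ is a sphere with $m+1$ punctures. Its fundamental group is free on loops $x_1,\dots,x_m$, where $x_i$ encircles $a_i$. Let $\gamma\colon S^1\to P$ be a smooth loop, transverse to the segments $(0,1)\times\{i\}$, that represents
$$[\,\cdots[[x_1,x_2],x_3],\dots,x_m].$$
If $u$ is a non-empty reduced word in $x_1,\dots,x_{k-1}$, then $ux_ku^{-1}x_k^{-1}$ is reduced, so this commutator is non-trivial. It becomes trivial when any $x_i$ is set equal to $1$. Hence
\begin{equation}\label{eq:brunn}
\text{$\gamma$ is not null-homotopic in $P$, but is so in $P\cup\{a_i\}$ for $1\leq i\leq m$.}
\end{equation}
For $p\geq1$ consider the simple closed curve
$$U_p=\{(\gamma(p\theta),\theta):\theta\in S^1\}\subset P\times S^1 .$$

For $1\leq i\leq m$ let $N_i$ be a thin round solid torus about $C_i$, with meridian $\mu_i$ and preferred longitude $\lambda_i=\{\text{point}\}\times S^1$. Put $E=S^3\setminus\bigcup_i\inter N_i$. Let $B_i$ be a thin collar of the disc $D_i\cap E$ in $E$, made of horizontal round discs. Rotate these discs about $A$ through an angle that increases with height from $0$ to $2\pi$, and extend by the identity. This defines the \emph{full twist} $\tau_i$, a diffeomorphism of $S^3\setminus\inter N_i$ that commutes with all rotations about $A$. We orient $\mu_i$ so that $\tau_i$ takes $\mu_i+\lambda_i$ to $\mu_i$. For $I\subseteq\{1,\dots,m\}$ write $\tau_I=\prod_{i\in I}\tau_i$.

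\begin{defi}
Let $\tau=\tau_1\cdots\tau_m$ and $K_p=\tau(U_p)$.
\end{defi}

Thus $\tau$ identifies $S^3\setminus K_p$ with the Dehn filling of $E\setminus U_p$ along the slopes $\mu_i+\lambda_i$.

\begin{lem}\label{lem:trivial}
If $I$ is a proper subset of $\{1,\dots,m\}$, then $U_p\cup\bigcup_{i\in I}C_i$ is an unlink and $\tau_I(U_p)$ is an unknot.
\end{lem}

\begin{proof}
By \eqref{eq:brunn}, the loop $\theta\mapsto\gamma(p\theta)$ is homotopic to the constant loop at $a_0$ in the complement of small discs about the points $a_i$, $i\in I$. The graphs of the loops in this homotopy form an isotopy from $U_p$ to $C_0$ that avoids $\bigcup_{i\in I}N_i$. This gives the first claim. Applying $\tau_I$ to the isotopy gives the second, since $\tau_I(C_0)=C_0$.
\end{proof}

\begin{lem}\label{lem:finite}
If $v$ is a finite type invariant of order $<m$, then $v(K_p)=0$.
\end{lem}

\begin{proof}
The curve $U_p$ meets each of the disjoint balls $B_i$ in a trivial braid, which $\tau_i$ replaces by a full twist. A full twist can be undone by a sequence of crossing changes. So the formal difference of the twisted and the untwisted braid is a signed sum of singular braids with one double point each. Taking the product of these differences over the $m$ balls, we see that
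$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{m-|I|}\,v\bigl(\tau_I(U_p)\bigr)$$
is a signed sum of values of $v$ on singular knots with $m$ double points. It is therefore zero. By Lemma \ref{lem:trivial}, every term other than $v(K_p)$ is zero.
\end{proof}

\begin{lem}\label{lem:alex}
$\Delta_{K_p}(t)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:trivial}, $U_p$ is an unknot, so the infinite cyclic cover of $S^3\setminus U_p$ is $\mathbf R^3$. Since $m\geq3$, the same lemma shows that any two of $C_1,\dots,C_m$ bound disjoint discs in $S^3\setminus U_p$. Hence their lifts form a locally finite family of circles in $\mathbf R^3$, any two of which bound disjoint discs. As $\lambda_i$ is the framing given by such a disc, it lifts to preferred longitudes.

Let $Y\subset\mathbf R^3$ be the preimage of $E\setminus U_p$. The group $H_1(Y)$ is free abelian on the lifted meridians, and the coordinates of a loop are its linking numbers with the lifted circles. So every lifted longitude is zero in $H_1(Y)$, and filling $Y$ along all lifts of the slopes $\mu_i+\lambda_i$ kills $H_1(Y)$. The filled manifold is the infinite cyclic cover of $S^3\setminus K_p$. Thus the Alexander module of $K_p$ is zero.
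\end{proof}

\section{Periodicity and hyperbolic volume}

\subsection{The quotient orbifold and Dehn filling}

Parts (c) and (d) of Theorem \ref{theo:family} follow from a statement about a single manifold, which we prove in Section \ref{sub:hyp}.

\begin{theo}\label{theo:hyp}
The manifold
$$M=(P\times S^1)\setminus U_1=S^3\setminus(A\cup C_1\cup\dots\cup C_m\cup U_1)$$
has a complete hyperbolic metric of finite volume.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:family}, given Theorem \ref{theo:hyp}]
Parts (a) and (b) are Lemmas \ref{lem:alex} and \ref{lem:finite}. Let $\rho$ be the rotation about $A$ given by $(\zeta,\theta)\mapsto(\zeta,\theta+1/p)$. It preserves $U_p$ and commutes with $\tau$, so it preserves $K_p$. Since $K_p$ misses $A$, it has period $p$.

We identify the orbifold $O_p=(S^3\setminus K_p)/\langle\rho\rangle$. The quotient map of $\rho$ on $H\times S^1$ is $\pi(\zeta,\theta)=(\zeta,p\theta)$. It takes $U_p$ to $U_1$, and it satisfies $\pi_*\mu_i=\mu_i$ and $\pi_*\lambda_i=p\lambda_i$. So $\pi\circ\tau^{-1}$ identifies the quotient of $E\setminus(K_p\cup A)$ with $M$, truncated at the cusps of $C_1,\dots,C_m$. It remains to put back the images of the $N_i$ and of $A$.
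\begin{itemize}
\item The quotient of $N_i$ is a solid torus with no singular points, and a meridian disc of $N_i$ maps to a meridian disc of it. Its boundary slope in $M$ is $\pi_*\tau_*^{-1}\mu_i=\pi_*(\mu_i+\lambda_i)=\mu_i+p\lambda_i$.
\item The image of $A$ is an orbifold locus of order $p$. Its meridian in $M$ is the circle $\mu_A=\{\text{point}\}\times S^1$, because $\tau$ preserves every such circle.
\end{itemize}
Therefore $O_p$ is the filling of $M$ along
$$p\mu_A,\quad \mu_1+p\lambda_1,\quad\dots,\quad\mu_m+p\lambda_m .$$

Put $V=\vol(M)>0$. By Theorem \ref{theo:fill}, $O_p$ is hyperbolic for all large $p$, and $\vol(O_p)\to V$. Its $p$-fold orbifold cover $S^3\setminus K_p$ is then hyperbolic of volume $p\vol(O_p)$, which proves (c). In particular $K_p$ is non-trivial for large $p$, so (d) follows from Theorem \ref{theo:edmonds}.
\end{proof}

\subsection{Hyperbolicity of the mapping torus}\label{sub:hyp}

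\begin{proof}[Proof of Theorem \ref{theo:hyp}]
The projection $M\to S^1$ is a fibre bundle with fibre $P\setminus\{\gamma(\theta)\}$ over $\theta$, and its monodromy pushes $\gamma(0)$ around $\gamma$. By Theorem \ref{theo:push}, it suffices to show that $\gamma$ fills $P$.

Suppose that a loop $\gamma'$ freely homotopic to $\gamma$ misses an essential simple closed curve $c$. Let $Q$ be the side of $c$ that contains $\gamma'$. The other side has at least two punctures, so one of them is some $a_i$. In $P\cup\{a_i\}$ the curve $c$ still has a puncture on each side, and so $\pi_1(Q)\to\pi_1(P\cup\{a_i\})$ is injective. By \eqref{eq:brunn}, $\gamma'$ is null-homotopic in $P\cup\{a_i\}$. Hence it is null-homotopic in $Q\subset P$, which contradicts \eqref{eq:brunn}.
\end{proof}

\subsection{Deducing Kalfagianni's theorem}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Theorem \ref{theo:family} with $m=\max\{3,2n-1\}$. For all large $p$, the knot $K_p$ is hyperbolic, its volume exceeds $pV/2>n$, and its genus is at least $(p-1)/2>n/6$. Take $K=K_p$.
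\end{proof}

\section{Concluding discussion}

\subsection{Comparison with knot adjacency}

In \cite{kal} the knot meets each twisting disc exactly twice. With that restriction, hyperbolicity requires a theorem on satellites \cite{kl} and the exclusion of essential tori and annuli by hand. The genus bound comes from \cite{hl}, which uses sutured manifold theory, and the volume bound comes from counting cusps \cite{ad}. Allowing many strands through each disc lets us take the link to be a closed braid, so that hyperbolicity becomes the statement that one loop fills. It also leaves room for the symmetry. We do not claim that the knots $K_p$ are $n$-adjacent to the unknot, and Theorem \ref{theo:main} does not require it.

\subsection{Growth of volume and genus}

In Theorem \ref{theo:family} the order of vanishing and the size of the knot are governed by separate parameters, $m$ and $p$. For fixed $m$, the volume is asymptotic to $p\vol(M)$ and the genus grows at least linearly in $p$. As in \cite{kal}, the use of Theorem \ref{theo:fill} is qualitative: we give no explicit value of $p$ beyond which $K_p$ is hyperbolic.

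\begin{thebibliography}{99}

\bibitem{ad} C. Adams, \emph{Volumes of $N$-cusped hyperbolic $3$-manifolds}, J. London Math. Soc. 38 (1988), 555--565.

\bibitem{ak} N. Askitas and E. Kalfagianni, \emph{On knot adjacency}, Topology Appl. 126 (2002), 63--81.

\bibitem{bp} M. Boileau and J. Porti, \emph{Geometrization of $3$-orbifolds of cyclic type}, Ast\'erisque 272 (2001), Appendix B.

\bibitem{dm} W. Dunbar and R. Meyerhoff, \emph{Volumes of hyperbolic $3$-orbifolds}, Indiana Univ. Math. J. 43 (1994), 611--637.

\bibitem{ed} A. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984), 109--113.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{fr} S. Friedl, \emph{Realizations of Seifert matrices by hyperbolic knots}, arXiv:0704.3390.

\bibitem{hl} H. Howards and J. Luecke, \emph{Strongly $n$-trivial knots}, Bull. London Math. Soc. 34 (2002), 431--437.

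\bibitem{ito} T. Ito, \emph{A kernel of a braid group representation yields a knot with trivial knot polynomials}, arXiv:1402.2028.

\bibitem{kal} E. Kalfagianni, \emph{Alexander polynomial, finite type invariants and volume of hyperbolic knots}, Algebr. Geom. Topol. 4 (2004), 1111--1123.

\bibitem{kl} E. Kalfagianni and X.-S. Lin, \emph{Knot adjacency and satellites}, Topology Appl. 138 (2004), 207--217.

\bibitem{kas} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem{kra} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. 146 (1981), 231--270.

\bibitem{mm} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.

\bibitem{my} R. Myers, \emph{Concordance of Seifert surfaces}, Pacific J. Math. 298 (2019), 429--444.

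\bibitem{nz} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{oh} Y. Ohyama, \emph{Vassiliev invariants and similarity of knots}, Proc. Amer. Math. Soc. 123 (1995), 287--291.

\bibitem{ot} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension $3$}, Ast\'erisque 235 (1996).

\bibitem{rr} A. Reid and N. Rouse, \emph{Infinitely many knots with non-integral trace}, arXiv:2009.01481.

\bibitem{ro} D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{sw} D. Silver and W. Whitten, \emph{Hyperbolic covering knots}, Algebr. Geom. Topol. 5 (2005), 1451--1469.

\bibitem{sta} T. Stanford, \emph{Four observations on $n$-triviality and Brunnian links}, arXiv:math/9807161.

\bibitem{sto} A. Stoimenow, \emph{Alexander polynomials and hyperbolic volume of arborescent links}, arXiv:0712.0866.

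\bibitem{th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979, Chapters 5 and 6.

\bibitem{th2} W. Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem{wh} K. Whittlesey, \emph{Normal all pseudo-Anosov subgroups of mapping class groups}, Geom. Topol. 4 (2000), 293--307.

\end{thebibliography}

\end{document}
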